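# Innovated higher criticism is optimal when the noise correlation must be learned

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated noise makes rare and weak signals easier to detect, and innovated higher criticism exploits this when the covariance matrix is known. We determine how much of the advantage survives when the covariance must be learned from data. Every test can be converted into linear predictors of each coordinate from the others, and higher criticism applied to the prediction residuals does as well as the original test throughout the interior of its detection region. The conversion uses $O(\log^4 n)$ additional noise vectors and polynomially many calls to the test. It works simultaneously for all $n\times n$ covariance matrices with eigenvalues in a fixed compact subset of $(0,\infty)$. Thus detection reduces to prediction, whatever the structural model and the amount of training data. As applications we find the exact detection boundary for an unstructured covariance with sample size proportional to dimension, and the order of the sample size needed to exploit a precision matrix with an unknown sparsity pattern.

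## 1. Introduction

Ingster [12] and Donoho and Jin [7] found the curve $r=\rho^*(\beta)$ that separates detectable from undetectable sparse signals in white noise. The latter authors showed that higher criticism (HC) attains it. Hall and Jin [11] treated a known correlation matrix $\Sigma$ with polynomially decaying entries. When the diagonal entries of $\Sigma^{-1}$ are close to $\gamma$, the boundary falls to $\rho^*(\beta)/\gamma$ and is attained by their innovated higher criticism (iHC).

In practice $\Sigma$ is seldom known. Hall and Jin ask what can be done when it is estimated, and when it is sparse in an unspecified pattern [11, Sections 4.4 and 9.2]. Later work has mostly sought conditions under which the estimation error is negligible. Cai, Liu and Xia [4] use a maximum test with a sparse estimate of $\Sigma^{-1}$. Chen, Li and Zhong [5] use thresholding with a bandable $\Sigma$ and a sample size that is a power of the dimension. Fan, Jin and Yao [8] study classification when the rows of $\Sigma^{-1}$ have polylogarithmically many nonzero entries.

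These results do not say where the boundary lies when $\Sigma^{-1}$ cannot be estimated accurately. Nor do they say whether estimating it is the right approach. A test might exploit the correlation in some nonlinear way without ever learning how to remove the noise.

We prove that no test can do this. From any test we extract linear filters that account for all of its power (Theorem 3.1). From any filters we build a version of iHC that uses them fully (Theorem 4.1). Hence learned iHC tests form an asymptotically complete class (Theorem 4.2), which is our main result. It needs no decay, sparsity or stationarity, and no consistent estimator need exist.

Section 2 sets up the model. Section 3 gives the lower bound, and Section 4 gives the test and the matching upper bound. Sections 5 and 6 treat unstructured covariances and sparse precision matrices. Section 7 discusses related work and limitations. Theorems are proved in Section 8 and lemmas in the Appendix.

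## 2. Sparse signal model, filters and learners

### 2.1. Model

We observe
$$X=\mu+Z\in\mathbb R^n\quad\text{and training vectors}\quad W_1,\dots,W_N,$$
where $Z,W_1,\dots,W_N$ are independent $\mathrm N(0,\Sigma)$. The number $N=N_n\ge0$ is arbitrary. After an orthogonal transformation, this is the one-sample problem with $N+1$ observations from $\mathrm N(\mu/\sqrt{N+1},\Sigma)$.

Fix $K\ge2$. We assume only that $\Sigma$ belongs to
$$\Theta_n=\{\Sigma:\ K^{-1}I\le\Sigma\le KI\}.$$
Write $\Omega=\Sigma^{-1}$ and $|w|_\Sigma^2=w'\Sigma w$, and let $e_1,\dots,e_n$ be the standard basis.

Under $H_0$, $\mu=0$. Under $H_1$, as in [11], $\mu$ has
$$m=\lceil n^{1-\beta}\rceil\ \text{ nonzero entries, each equal to }\ A=\sqrt{2r\log n}.$$
Their locations are drawn uniformly without replacement, independently of the noise. The parameters $\beta\in(1/2,1)$ and $r\in(0,K]$ are fixed. A test is a measurable function $\varphi(X;W_1,\dots,W_N)\in[0,1]$, and $\operatorname{Risk}(\varphi;\Sigma,\beta,r)$ is the sum of its two error probabilities. The white noise boundary is
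$$\rho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\(1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}$$
A *batch* means $M=\lceil(\log n)^4\rceil$ fresh training vectors.

### 2.2. Filters and learners

The *gain* of a vector $w\ne0$ at coordinate $j$ is
$$\gamma_j(w)=\frac{w(j)^2}{w'\Sigma w}\le\Omega(j,j)\le K. \tag{2.1}$$
The first inequality is Cauchy–Schwarz, with equality at $w=\Omega e_j$. If $w(j)=1$, then $1/\gamma_j(w)$ is the mean squared error of $-\sum_{i\ne j}w(i)Z(i)$ as a predictor of $Z(j)$.

A *learner* is a possibly randomized rule that maps training vectors to a list $\mathcal L$ of at most $\exp(\log^2n)$ vectors. The list always includes $e_1,\dots,e_n$, and zero vectors are ignored. A typical list consists of the columns of an estimate of $\Omega$. The gains of the learner are the random variables
$$\gamma_j=\max_{w\in\mathcal L}\gamma_j(w)\in[K^{-1},K].$$

### 2.3. The detectability index

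Gains may vary between coordinates. We summarize them by
$$D_n(\beta,r)=\sum_{j=1}^n n^{h_\beta(r\gamma_j)},$$
where
$$h_\beta(s)=\min_{1\le p\le2}\{p(p-1)s-p\beta\}=\begin{cases}2s-2\beta,&s\le\beta/3,\\-(\beta+s)^2/(4s),&\beta/3\le s\le\beta,\\-\beta,&s\ge\beta.\end{cases}\tag{2.2}$$
The function $h_\beta$ is nondecreasing and 2-Lipschitz, and $1+h_\beta(s)$ has the sign of $s-\rho^*(\beta)$. Since $p\ge1$ in (2.2),
$$D_n(\beta',r)\ge n^{\beta-\beta'}D_n(\beta,r)\qquad\text{for }\beta'<\beta. \tag{2.3}$$

## 3. Lower bound to detectability

### 3.1. Every test yields a learner

**Theorem 3.1.** *For every test $\varphi$ using $N$ training vectors there is a learner using $N+2M$ training vectors such that, for all $\beta\in(1/2,1)$, $r\in(0,K]$ and $\delta>0$,*
$$P\{D_n(\beta,r)<n^{-\delta}\}\le\operatorname{Risk}(\varphi;\Sigma,\beta,r)+o(1).$$
*The error term is uniform in $\Sigma\in\Theta_n$, $N$ and $\varphi$. The learner does not depend on $(\Sigma,\beta,r,\delta)$. It uses at most $n^{C(K)}$ evaluations of $\varphi$, random draws and arithmetic operations.*

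Thus, if no learner can make $D_n$ as large as $n^{-\delta}$, every test is asymptotically powerless.

### 3.2. Construction of the learner

The learner must study $\varphi$ on events of polynomially small probability, under a distribution from which it has only $2M$ fresh samples. It does so by forming many linear combinations of those samples.

Put $R=n^{\lceil26K^2\rceil}$ and $\tau=(\log n)^{-5/4}$. Fix unit vectors $u_1,\dots,u_R\in\mathbb R^M$ with $|u_k'u_l|\le\tau$ for $k\neq l$. By Hoeffding's inequality, normalized random sign vectors fail to have this property with probability at most $R^2e^{-M\tau^2/2}=o(1)$. From two batches form
$$Y_l=\sum_{i=1}^Mu_l(i)W_{N+i},\qquad Y_l^*=\sum_{i=1}^Mu_l(i)W_{N+M+i},\qquad l\le R.$$
Each of these vectors is exactly $\mathrm N(0,\Sigma)$. Within either family the cross-covariances are $(u_k'u_l)\Sigma$.

Let $\sigma^2=1/\log n$, $\theta=\sqrt{1-\sigma^2}$, $L=\lceil\log n\rceil$ and $\eta=n^{-2}$. Let $\xi_1,\dots,\xi_R$ be independent $\mathrm N(0,I)$. We suppress the arguments $W_1,\dots,W_N$ of $\varphi$. For each $m\le n$ and each $A\in n^{-1}\mathbb Z\cap(0,\log n]$, proceed as follows.

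1. **Average the test.** Draw independent vectors $\mu_1,\dots,\mu_R$. Each is a sum of $i$ independent copies of $Ae_U$, where $U$ is uniform on $\{1,\dots,n\}$ and $i$ is uniform on $\{0,\dots,m-1\}$. Set
$$\psi(x)=R^{-1}\sum_{l}\varphi(\theta x+\sigma Y_l+\mu_l).$$

2. **Find where it responds to coordinate $j$.** For $t$ a power of $2$ in $[1/n,1]$, set
$$g_j(x)=\psi\Big(x+\frac{A}{\theta L}e_j\Big)-\psi(x),\qquad B_{j,t}=\{x:g_j(x)\ge t\}.$$

3. **Estimate the mean normal direction of this set.** For $a\in R^{-1}\mathbb Z\cap[0,\log n]$, set
$$V_{j,t,a}=\frac1{R\eta}\sum_l\xi_l\,1\{Y_l^*+ae_j+\eta\xi_l\in B_{j,t}\}.$$

The list consists of all the vectors $V_{j,t,a}$, together with $e_1,\dots,e_n$. Its size and cost are polynomial in $n$.

## 4. Learned innovated higher criticism, upper bound to detectability

### 4.1. The test

An arbitrary list presents three difficulties. Its gains are unknown, its best filters may concern only a few coordinates, and its residuals may be strongly correlated with each other. The following test handles them using two batches.

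1. **Select and rank.** Let $\hat v(w)$ be the mean of $(w'W_i)^2$ over the first batch. For each $j$, choose $w_j\in\mathcal L$ maximizing $w(j)^2/\hat v(w)$, and rescale it so that $w_j(j)=1$. For $0\le k\le\log_2n$, let $J_k$ contain the $2^k$ indices with the smallest $\hat v(w_j)$.

2. **Remove shared directions.** For each $k$, form the matrix with rows $w_j'$, $j\in J_k$. Let $Q$ project onto its right singular vectors with singular value above $\log n$. Put $\tilde w_j=(I-Q)w_j$ and $\tilde J_k=\{j\in J_k:|\tilde w_j(j)|\ge1/2\}$.

3. **Studentize.** For $j\in\tilde J_k$, divide $\tilde w_j'X$ by the root mean square of $\tilde w_j'W_i$ over the second batch. Let $p_{jk}$ be the two-sided $p$-value from Student's $t_M$ distribution.

With $\alpha$ ranging over the powers of $2$ in $[n^{-2},1/2]$, define
$$\mathrm{iHC}^*_n(\mathcal L)=\max_{k,\alpha}\frac{\#\{j\in\tilde J_k:p_{jk}\le\alpha\}-\alpha|\tilde J_k|}{\sqrt{\alpha2^k}}.$$
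The *learned iHC test* rejects when $\mathrm{iHC}_n^*(\mathcal L)>(\log n)^3$.

### 4.2. Upper bound

**Theorem 4.1.** *Fix $\beta\in(1/2,1)$, $r\in(0,K]$ and $\delta>0$. Uniformly over learners and $\Sigma\in\Theta_n$, the learned iHC test satisfies*
$$P_{H_0}\{\text{reject}\}\to0,\qquad P_{H_1}\{\text{accept},\ D_n(\beta,r)\ge n^\delta\}\to0.$$

### 4.3. Optimality

Combining Theorems 3.1 and 4.1 through (2.3), with $\delta=(\beta-\beta')/2$, gives the main result.

**Theorem 4.2.** *For every sequence of tests $\varphi_n$ using $N_n$ training vectors there is a sequence of learned iHC tests $\varphi_n^*$ using $N_n+4M$ training vectors such that, for all $1/2<\beta'<\beta<1$ and $r\in(0,K]$,*
$$\limsup_{n\to\infty}\ \sup_{\Sigma\in\Theta_n}\big[\operatorname{Risk}(\varphi_n^*;\Sigma,\beta',r)-\operatorname{Risk}(\varphi_n;\Sigma,\beta,r)\big]\le0.$$
*If $\varphi_n$ can be evaluated in polynomial time, so can the randomized test $\varphi_n^*$.*

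The comparison holds for each $\Sigma$ separately. It therefore holds for the maximum risk over any subclass of $\Theta_n$, and for the Bayes risk under any prior on $\Theta_n$. Since $\beta'$ may be arbitrarily close to $\beta$, no interior point of the detection region is lost.

When the gains are essentially constant, Theorems 3.1 and 4.1 and the sign property of $1+h_\beta$ give the boundary directly.

**Corollary 4.1.** *Let $\mathcal C_n\subset\Theta_n$ and $\gamma>0$.*

*(a) Suppose that, for each $\varepsilon>0$, a learner has $\gamma_j\ge\gamma-\varepsilon$ on at least $n^{1-\varepsilon}$ coordinates, with probability tending to one uniformly on $\mathcal C_n$. If $r>\rho^*(\beta)/\gamma$, the risk of its iHC test tends to zero uniformly on $\mathcal C_n$.*

*(b) Suppose that, under some prior on $\mathcal C_n$, every learner using $N+2M$ vectors has $\max_j\gamma_j\le\gamma+o_P(1)$. If $r<\rho^*(\beta)/\gamma$, every test using $N$ vectors has Bayes risk at least $1-o(1)$.*

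For example, let $\Sigma$ be the Toeplitz matrix of a fixed but unknown spectral density $f$ with values in $[K^{-1},K]$. List all integer vectors with entries bounded by $\log n$ and support in a window of length $\sqrt{\log n}$. By Kolmogorov's interpolation formula, the supremum of the gains of finitely supported filters is
$$C(f)=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\omega}{f(\omega)}.$$
So the boundary $\rho^*(\beta)/C(f)$ of [11] is attained with $2M$ training vectors, without knowledge or smoothness of $f$.

## 5. Application in the unstructured case

Let $\Lambda_n\in\Theta_n$ be diagonal, with eigenvalue distribution converging weakly to $H$. Let
$$\mathcal C_n=\{O\Lambda_nO':O\text{ orthogonal}\},$$
so that nothing is known about the eigenvectors. Suppose $N\ge2M$ and $N/n\to\kappa\in[0,\infty]$, with $\kappa\ne1$.

For $0<\kappa<\infty$, the eigenvalue distribution of $S=N^{-1}\sum_iW_iW_i'$ converges to the Marčenko–Pastur law $F$ determined by $(H,\kappa)$. This law has mass $(1-\kappa)_+$ at zero. Its remaining part has a continuous density $\nu$ with compact support in $(0,\infty)$ [17, 20]. Define
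$$\Gamma(H,\kappa)=\frac1{\kappa^2}\left\{\frac{4\pi^2}3\int x\,\nu(x)^3\,dx+(1-\kappa)^2\int\frac{\nu(x)}x\,dx\right\},\tag{5.1}$$
and put $\Gamma(H,0)=1/\int x\,dH$ and $\Gamma(H,\infty)=\int x^{-1}dH$.

**Theorem 5.1.** *If $r<\rho^*(\beta)/\Gamma(H,\kappa)$, the maximum risk over $\mathcal C_n$ of every test is at least $1-o(1)$. If $r>\rho^*(\beta)/\Gamma(H,\kappa)$, a polynomial-time learned iHC test that does not depend on $(\Lambda_n,\beta,r)$ has risk tending to zero uniformly on $\mathcal C_n$.*

For noise with average variance one, $\Gamma(H,0)=1$. Thus $o(n)$ training vectors recover none of the benefit of correlation. When $N/n\to\infty$ all of it is recovered. Formula (5.1) gives the exact amount in between, where $\Sigma$ cannot in general be estimated consistently.

## 6. Application when the sparsity pattern is unknown

Let $\mathcal P_n(s)$ consist of those $\Sigma\in\Theta_n$ for which each row of $\Omega$ has at most $s$ nonzero entries.

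**Theorem 6.1.** *(a) If $(N-2M)/(s\log n)\to\infty$, there is a learned iHC test $\varphi^*$ using $N$ training vectors such that, for $1/2<\beta'<\beta<1$ and uniformly on $\mathcal P_n(s)$,*
$$\operatorname{Risk}(\varphi^*;\Sigma,\beta',r)\le\inf_\varphi\operatorname{Risk}(\varphi;\Sigma,\beta,r)+o(1).$$
*The infimum includes tests that know $\Sigma$.*

*(b) Suppose $M\le s\le n^{1-c}$ for some $c>0$, and $N=o(s\log n)$. There are an absolute constant $c_0>0$ and a prior on $\mathcal P_n(s)$ with the following properties. For known $\Sigma$ the detection boundary is $\rho^*(\beta)$. For unknown $\Sigma$, every test has Bayes risk at least $1-o(1)$ when $r<(1+c_0)\rho^*(\beta)$.*

In this range of $s$, the sample size needed to reach the known-covariance boundary is therefore of order $s\log n$. The proof of (b) shows more: under that prior, no learner improves asymptotically on the unfiltered coordinates.

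## 7. Discussion

### 7.1. Connection to the literature

Arias-Castro, Candès and Plan [1] extended the results of [11] to known, weakly correlated designs. Kotekal and Gao [15] obtained minimax rates for known equicorrelated noise. HC with Student's statistics was studied by Delaigle, Hall and Jin [6]. The observation that $\Omega e_j$ is the best filter for coordinate $j$ appears in [8].

The learner used for Theorem 5.1 is a sample-splitting estimator of the kind studied by Lam [16], and its analysis uses results of Ledoit and Péché [17]. Robinson, Malinas and Hero [18] showed that nonlinear shrinkage is optimal *among shrinkage estimators* for matched-filter detection. Theorem 5.1 concerns sparse signals at unknown locations, and its lower bound covers all tests.

Bresler, Park and Persu [3] turn sparse regression algorithms into tests for sparse principal components. Theorem 3.1 runs in the other direction, from tests to regression. It is in the spirit of Yao's conversion of distinguishers into predictors [21], and it uses the same telescoping device. Generating many pairwise weakly dependent queries from a few samples recalls Goldreich and Levin [9]. Hypercontractivity was used for sampling on random subspaces by Klartag and Regev [14].

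### 7.2. Limitations and future work

The results assume Gaussian noise, a bounded spectrum and randomly placed signals. In particular, they do not cover the strongly dependent model of [11, Section 7]. They say nothing about behavior on the boundary itself. The powers of $\log n$ have not been optimized, and the learner of Section 3 is a proof device whose running time is a polynomial of high degree.

## 8. Proofs of main results

Throughout, $n$ is large and $h=h_\beta$. We write $\Phi$ for the standard normal distribution function, and $\mathcal I(p)=\Phi'(\Phi^{-1}(p))$.

### 8.1. Proof of Theorem 3.1

We may assume $\delta<\beta-1/2$. Rounding $A$ to the grid changes the law of $X$ by at most $\sqrt{Km}/n$ in total variation. Drawing the locations with replacement changes it by at most $m^2/n$. Both are $o(1)$, so we make these changes and consider the corresponding $\psi$. Write $E_Z$ and $P_Z$ for integration over an independent $Z\sim\mathrm N(0,\Sigma)$ only.

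**Step 1: the averaged test responds to one signal.** Put
$$\Delta=\frac mn\sum_jE_Z[\psi(Z+Ae_j/\theta)-\psi(Z)],\qquad G_l=\theta Z+\sigma Y_l.$$
Given the training vectors, $\Delta$ is an average of $R$ independent terms bounded by $m$. Its conditional variance is therefore at most $m^2/R$. Averaging over the number $i$ of signals in $\mu_l$ gives a telescoping sum, so its conditional mean is
$$\bar\Delta=R^{-1}\sum_lE_{Z,\mu}[\varphi(G_l+\mu)-\varphi(G_l)]\le1.$$
Each $G_l$ is $\mathrm N(0,\Sigma)$ and independent of $W_1,\dots,W_N$. Hence $E\bar\Delta=1-\operatorname{Risk}(\varphi)+o(1)$, and
$$P\{\Delta\ge1/\log n\}\ge P\{\bar\Delta\ge2/\log n\}-o(1)\ge1-\operatorname{Risk}(\varphi)-o(1).\tag{8.1}$$

**Step 2: its total squared response is bounded.** We have $g_j(Z)=R^{-1}\sum_l\zeta_{jl}$, where
$$\zeta_{jl}=\varphi(G_l+\mu_l+Ae_j/L)-\varphi(G_l+\mu_l).$$
Condition on $W_1,\dots,W_N$ and the $\mu_l$. For $k\ne l$, the cross-covariance of $G_k$ and $G_l$ is $\varrho\Sigma$, with $\varrho=\theta^2+\sigma^2u_k'u_l\in[0,1-\sigma^2/2]$. Represent the pair as
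$$\sqrt\varrho\,Z_0+\sqrt{1-\varrho}\,Z_1,\qquad\sqrt\varrho\,Z_0+\sqrt{1-\varrho}\,Z_2,$$
where $Z_0,Z_1,Z_2$ are independent copies of $Z$.

Given $Z_0$, the variables $\zeta_{jk}$ and $\zeta_{jl}$ are independent. Apply Cauchy–Schwarz in $j$, and then Lemma A.2 with $y^2=A^2/\{L^2(1-\varrho)\}\le5K$. This gives $\sum_jE\zeta_{jk}\zeta_{jl}\le e^{5K^2}$. The terms with $k=l$ contribute at most $n/R$ to $\sum_jEg_j(Z)^2$. By Markov's inequality, with probability $1-o(1)$,
$$\sum_jE_Zg_j(Z)^2\le\log n.\tag{8.2}$$

From now on, fix a realization of $\psi$ satisfying (8.2) and $\Delta\ge1/\log n$. The $Y_l^*$ and $\xi_l$ are independent of $\psi$. By (8.1), it suffices to show that $D_n\ge n^{-\delta}$ with conditional probability $1-o(1)$.

**Step 3: the sets $B_{j,t}$ discriminate well.** Split the shift $Ae_j/\theta$ into $L$ equal steps. For some $a_0\in[0,A/\theta]$,
$$\sum_jE_Zg_j(Z+a_0e_j)\ge n/(mL\log n).$$
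Also $g_j\le2/n+\sum_t2t\,1_{B_{j,t}}$. Hence some $t$ satisfies
$$t\sum_jP_Z\{Z+a_0e_j\in B_{j,t}\}\ge n^{\beta-o(1)}.$$

For this $t$ and $\xi\sim\mathrm N(0,I)$, let
$$f_j(x)=P\{x+\eta\xi\in B_{j,t}\},\qquad P_j(a)=E_Zf_j(Z+ae_j).$$
Adding $\eta\xi$ changes the law of $Z$ by at most $\eta\sqrt{Kn}=o(1/n)$ in total variation. Using (8.2) as well, we get
$$t\sum_jP_j(a_0)\ge n^{\beta-o(1)},\qquad t^2\sum_jP_j(0)\le2\log n.\tag{8.3}$$

Indices with $P_j(a_0)<1/n$ contribute at most $1$ to the first sum. Those with $P_j(0)>1/2$ contribute at most $t\min(n,4t^{-2}\log n)\le2\sqrt{n\log n}$. As $\beta>1/2$, we may discard both kinds. For the remaining indices $0<P_j(a)<1$ for every $a$, and we put
$$z_j(a)=\Phi^{-1}(P_j(a)),\qquad s_j=\frac{\{z_j(a_0)-z_j(0)\}_+^2}{2\log n}.$$

Hölder's inequality gives $\Phi(z+y)\le\Phi(z)^{1-1/p}e^{(p-1)y^2/2}$. Take $p\in[1,2]$ attaining the minimum in (2.2) at $s_j$. Since $t\le t^{2(1-1/p)}$, for any $\varepsilon\in(0,1]$,
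$$n^{-\beta}tP_j(a_0)\le\{t^2P_j(0)\}^{1-1/p}\{n^{h(s_j)}\}^{1/p}\le\varepsilon t^2P_j(0)+\varepsilon^{-1}n^{h(s_j)}.$$
Sum over $j$ with $\varepsilon=n^{-\delta/4}$. By (8.3), $\sum_jn^{h(s_j)}\ge n^{-\delta/4-o(1)}$.

Indices with $s_j\le s_0:=(\beta-1/2)/2$ contribute at most $n^{1+2s_0-2\beta}=n^{1/2-\beta}\le n^{-\delta}$. So the set $J$ of remaining indices with $s_j>s_0$ satisfies
$$\sum_{j\in J}n^{h(s_j)}\ge n^{-\delta/2}.\tag{8.4}$$

**Step 4: each such set determines a good filter.** Fix $j\in J$ and let $b(a)=E_Z\nabla f_j(Z+ae_j)$. The $j$th coordinate of $b(a)$ is
$$P_j'(a)=z_j'(a)\,\mathcal I(P_j(a)).$$
Lemma A.3(a) gives $|b(a)|_\Sigma\le\mathcal I(P_j(a))$. Therefore, whenever $z_j'(a)\ne0$,
$$z_j'(a)^2\le\gamma_j(b(a))\le K.\tag{8.5}$$

We know that $z_j(0)\le0$ and $z_j(a_0)\ge-\sqrt{2\log n}$. Hence, on $[0,a_0]$, we have $|z_j|\le(1+2K)\sqrt{2\log n}$. So each of $P_j$, $1-P_j$ and $\mathcal I(P_j)$ is at least $n^{-10K^2}$ there. Differentiating the Gaussian density twice shows that $|P_j''|\le2K$. It follows that
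$$z_j''=P_j''/\mathcal I(P_j)+z_j(z_j')^2=O(n^{10K^2})\quad\text{on }[0,a_0].$$

By the mean value theorem, at some point of $[0,a_0]$,
$$z_j'=\sqrt{2s_j\log n}/a_0\ge\sqrt{s_j/r}-o(1).$$
Round that point down to $a_j\in R^{-1}\mathbb Z$. This changes $z_j'$ by $o(1)$. By (8.5) and (2.1), the vector $b=b(a_j)$ satisfies
$$\gamma_j(b)\ge s_j/r-o(1),\qquad|b|_\Sigma\ge b(j)/\sqrt K\ge c\,\mathcal I(P_j(a_j)),\tag{8.6}$$
where $c>0$ depends only on $\beta$ and $K$.

**Step 5: the learner finds this filter.** Let $V=V_{j,t,a_j}$ and $f=f_j(\cdot+a_je_j)$. We have
$$\nabla f(x)=\eta^{-1}E\big[\xi\,1\{x+a_je_j+\eta\xi\in B_{j,t}\}\big].$$
Thus each of the $R$ summands averaged in $V$ has mean $b$, and has second moment at most $Kn/\eta^2$ in the norm $|\cdot|_\Sigma$. For two distinct summands, integrate out the $\xi$'s and apply Lemma A.3(b). We obtain
$$E|V-b|_\Sigma^2\le Kn^5/R+C\tau(\log n)\,\mathcal I(P_j(a_j))^2=o(|b|_\Sigma^2),$$
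uniformly in $j\in J$.

By (2.1), $|V(j)-b(j)|\le\sqrt K|V-b|_\Sigma$. With (8.6), this gives $r\gamma_j(V)\ge s_j-o(1)$ with probability $1-o(1)$, uniformly in $j\in J$. By Markov's inequality, with probability $1-o(1)$ the indices where this holds carry at least half of the sum (8.4). Since $h$ is nondecreasing and Lipschitz, on that event $D_n\ge n^{-\delta/2-o(1)}\ge n^{-\delta}$. ∎

### 8.2. Proof of Theorem 4.1

Condition on $\mathcal L$, and write $T=\log n$.

**Null hypothesis.** Condition also on the first batch. For each $k$, the matrix with rows $\tilde w_j'$ has norm at most $T$, and $|\tilde w_j|_\Sigma^2\ge1/(4K)$ on $\tilde J_k$. So the correlation matrix of $(\tilde w_j'Z)_{j\in\tilde J_k}$ has norm at most $4K^2T^2$.

Given $\mu$, the value $p_{jk}$ is a function of $\tilde w_j'Z$ and of the $M$ variables $\tilde w_j'W_i$ from the second batch. Lemma A.1, with $d=M+1$, shows that the count $N_{k,\alpha}=\#\{j\in\tilde J_k:p_{jk}\le\alpha\}$ satisfies
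$$\operatorname{Var}(N_{k,\alpha}\mid\mu)\le4K^2T^2\,E(N_{k,\alpha}\mid\mu).\tag{8.7}$$
Under $H_0$ the $p$-values are exactly uniform. Chebyshev's inequality and a union bound over the $O(T^2)$ pairs $(k,\alpha)$ give a type I error of $O(T^{-2})$.

**Selection.** Now assume $D_n\ge n^\delta$. We use the bound
$$P\{|\chi_M^2/M-1|>T^{-1/2}\}\le2e^{-T^3/8}.\tag{8.8}$$
It shows that, with probability $1-o(1)$, $\hat v(w)/|w|_\Sigma^2=1+o(1)$ uniformly on $\mathcal L$. Fix a first batch with this property. Then $\hat\gamma_j=1/\hat v(w_j)$, $\gamma_j(w_j)$ and $\gamma_j$ agree up to $o(1)$.

Sort the $\hat\gamma_j$ in decreasing order and group their ranks dyadically. For some $k$, the set $J=J_k$ and the number $s=r\min_{j\in J}\hat\gamma_j$ satisfy
$$|J|\,n^{h(s)}\ge n^{\delta-o(1)}.\tag{8.9}$$
For $j\in J$ we have $|w_j|_\Sigma^2\le v$, where $v=(1+o(1))r/s\le2K$. In particular $|w_j|^2\le2K^2$.

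**Effect of the projection.** Let $F$ have rows $w_j'$, $j\in J$. The rank of $Q$ is at most $2K^2|J|/T^2$, so
$$\sum_{j\in J}\{1-\tilde w_j(j)\}^2=\sum_{j\in J}(w_j'Qe_j)^2\le2K^2\operatorname{tr}Q\le4K^4|J|/T^2.$$
Thus $|\tilde w_j(j)-1|\le T^{-1/2}$ for all but $4K^4|J|/T$ indices.

Also $F(I-Q)=(I-P)F$, where $P$ projects onto the corresponding left singular vectors. Hence
$$\sum_{j\in J}|\tilde w_j|_\Sigma^2=\operatorname{tr}\{(I-P)F\Sigma F'\}\le v|J|.$$
So $|\tilde w_j|_\Sigma^2\le(1+T^{-1/2})v$ for at least $|J|/(2\sqrt T)$ indices. Both properties therefore hold on a set $G\subset\tilde J_k$ with $|G|\ge|J|/(4\sqrt T)$.

**Signals.** Put $\epsilon=m/n$. The number of signals in $G$ is hypergeometric with mean $\epsilon|G|$. This mean is at least $n^{\delta-o(1)}$, by (8.9) and $h\le-\beta$.

Given that $j$ carries a signal, the interference $\sum_{i\ne j}\tilde w_j(i)\mu(i)$ has second moment at most
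$$A^2(\epsilon+n\epsilon^2)|\tilde w_j|^2=o(1).$$
Hence, with probability $1-o(1)$, at least $\epsilon|G|/2$ signals in $G$ have interference at most $1$ in absolute value. Fix such a $\mu$. At these coordinates,
$$\tilde w_j'\mu/|\tilde w_j|_\Sigma\ge(1-o(1))\sqrt{2s\log n}.$$

**Power.** Let $q=4s$, $(\beta+s)^2/(4s)$ or $\beta$ in the three cases of (2.2). Then $q$ is bounded away from zero and $q<4/3$. Choose a dyadic $\alpha\in(n^{-q}/2,n^{-q}]$. By (8.8) and Gaussian tail bounds, each of the coordinates just found has
$$P\{p_{jk}\le\alpha\}\ge\alpha_1:=n^{-(\sqrt q-\sqrt s)_+^2-o(1)}.$$
Substitution in each of the three cases gives
$$\min(\epsilon\alpha_1,\ \epsilon^2\alpha_1^2/\alpha)\ge n^{h(s)-o(1)}.\tag{8.10}$$
Since $|J|\epsilon^2\le1$, (8.9) and (8.10) imply $\alpha\le\alpha_1/2$.

Every other coordinate has $P\{p_{jk}\le\alpha\}\ge\alpha$, because the two-sided $t$-test is unbiased. So
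$$E(N_{k,\alpha}\mid\mu)=\alpha|\tilde J_k|+\Delta,\qquad\Delta\ge\epsilon|G|\alpha_1/4.$$
By (8.9) and (8.10), both $\Delta$ and $\Delta^2/(\alpha|J|)$ are at least $n^{\delta-o(1)}$. By (8.7) and Chebyshev's inequality, $N_{k,\alpha}-\alpha|\tilde J_k|\ge\Delta/2$ with probability $1-o(1)$. On that event the test rejects. ∎

### 8.3. Proof of Theorem 5.1

Let $S$ be the sample covariance of $N_1$ training vectors, where $N_1/n\to\kappa$. Let $\lambda_i$ be its ordered eigenvalues. Choose a corresponding orthonormal eigenbasis $U=(v_1,\dots,v_n)$ uniformly at random among all such bases. Put
$$d_i=v_i'\Sigma v_i,\qquad\Gamma_n=n^{-1}\sum_i1/d_i.$$
The law of $\Gamma_n$ is the same for every $\Sigma\in\mathcal C_n$. The *Haar prior* is the law of $O\Lambda_nO'$ with $O$ uniform on the orthogonal group.

We show that $\Gamma_n$ is an attainable gain, that it cannot be exceeded, and that it tends in probability to $\Gamma=\Gamma(H,\kappa)$. Corollary 4.1 then gives the theorem.

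**Step 1: attainability.** Estimate each $d_i$ by the mean square of $v_i'W$ over a fresh batch, truncated to $[K^{-1},K]$. Call the estimate $\hat d_i$, and list the columns of $\hat\Omega=\sum_iv_iv_i'/\hat d_i$. Since $\gamma_j(w)\ge2w(j)-w'\Sigma w$, (8.8) gives
$$n^{-1}\sum_j\gamma_j\ge n^{-1}\operatorname{tr}(2\hat\Omega-\hat\Omega\Sigma\hat\Omega)=n^{-1}\sum_i\Big(\frac2{\hat d_i}-\frac{d_i}{\hat d_i^2}\Big)=\Gamma_n-o_P(1).\tag{8.11}$$
As $\gamma_j\le K$, for each $\varepsilon>0$ at least a fraction $\varepsilon/(2K)$ of the gains exceed $\Gamma_n-\varepsilon$, with probability tending to one.

For $\kappa>0$ we use this learner with $N_1=N-3M$. For $\kappa=0$ the list $\{e_j\}$ suffices, because $n^{-1}\sum_j1/\Sigma(j,j)\ge n/\operatorname{tr}\Sigma$.

**Step 2: no learner exceeds $\Gamma_n$.** Use the Haar prior, take $N_1=N+2M$, and put $B=U'\Sigma U$. By orthogonal invariance, $U$ is Haar distributed and independent of $B$. Concentration on the sphere gives
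$$\max_{i,j}|U(j,i)|=O_P\big(\sqrt{\log n/n}\big),\qquad\max_j\Big|\sum_iU(j,i)^2/d_i-\Gamma_n\Big|=o_P(1).\tag{8.12}$$

Given the data, $U$ and the list, the law of $B$ has density proportional to $\exp\{-N_1\sum_i\lambda_iB^{-1}(i,i)/2\}$ with respect to the Haar prior. It is therefore unchanged when $B$ is conjugated by a diagonal matrix of independent random signs.

For $w\in\mathcal L$ put $x=U'w/|w|$. Write $x=x^0+x^1$, where $x^1$ keeps the entries exceeding $(\log n)/\sqrt n$ in absolute value. Then
$$x'Bx\ge(x^0)'B(x^0+2x^1)=\sum_id_i(x^0_i)^2+\sum_{i\ne k}x_i^0B(i,k)(x^0_k+2x^1_k).$$
After the random signs are inserted, the last sum is a Rademacher quadratic form with zero diagonal. Its Frobenius norm is at most $2K(\log n)/\sqrt n$.

By the Hanson–Wright inequality [19], such a form exceeds $y\ge1$ times its Frobenius norm in absolute value with probability at most $2e^{-cy}$. Take $y=\log^3n$. A union bound shows that the last sum is $o_P(1)$ uniformly on $\mathcal L$.

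The vector $x^1$ has at most $n/\log^2n$ nonzero entries, so $\max_j|e_j'Ux^1|=o_P(1)$ by (8.12). Cauchy–Schwarz gives
$$(e_j'Ux^0)^2\le\sum_id_i(x_i^0)^2\sum_iU(j,i)^2/d_i\le\{x'Bx+o_P(1)\}\{\Gamma_n+o_P(1)\}.$$
Finally, $\gamma_j(w)=(e_j'Ux)^2/x'Bx$ and $x'Bx\ge1/K$. Hence $\max_j\gamma_j\le\Gamma_n+o_P(1)$.

**Step 3: the limit when $\kappa$ is $0$ or $\infty$.** If $\kappa=\infty$, then $\|S-\Sigma\|\to0$ in probability. So $d_i=\lambda_i+o_P(1)$ uniformly, and $\Gamma_n\to\int x^{-1}dH$.

If $\kappa=0$, all but $o(n)$ of the $v_i$ are conditionally uniform on the unit sphere of the kernel of $S$, which has codimension $o(n)$. For these indices $d_i=n^{-1}\operatorname{tr}\Sigma+o_P(1)$ uniformly, and $\Gamma_n\to1/\int x\,dH$.

**Step 4: random matrix limits for $0<\kappa<\infty$.** The function $G(z)=\int\nu(x)(x-z)^{-1}dx$ extends continuously from the upper half-plane to the real line [20]. Write its boundary value as $g+\mathrm i\pi\nu$.

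Ledoit and Péché [17, Theorems 1.4 and 1.5 of the arXiv version] prove the following. The measures placing masses $v_i'\Sigma v_i/n$ and $v_i'\Omega v_i/n$ at the points $\lambda_i$ converge weakly to $\delta_1\,dF$ and $\delta_2\,dF$, respectively. In our notation their formulas are, for $x>0$,
$$\frac1{\delta_1(x)}=\frac{\{(\kappa-1)_+-xg(x)\}^2+\pi^2x^2\nu(x)^2}{\kappa^2x},\qquad\delta_2(x)=\frac{|\kappa-1|-2xg(x)}{\kappa x}.$$
For $\kappa<1$ they also give $1/\delta_1(0)=(1-\kappa)\kappa^{-2}\int x^{-1}\nu(x)\,dx$.

Both $G^2$ and $zG^3$ are $O(|z|^{-2})$ at infinity. By Cauchy's theorem their integrals over the real line vanish. Taking imaginary parts,
$$\int g\nu\,dx=0,\qquad\int xg^2\nu\,dx=\frac{\pi^2}3\int x\nu^3dx.$$
Substituting these identities gives
$$\int\frac{dF}{\delta_1}=\Gamma=\int x\,\delta_2(x)^2\,dF.\tag{8.13}$$

For bounded continuous $\chi$ we have $1/d_i\ge2\chi(\lambda_i)-\chi(\lambda_i)^2d_i$. Average over $i$, pass to the limit, and let $\chi$ approach $1/\delta_1$ in $L^2(F)$. This proves
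$$\Gamma_n\ge\Gamma-o_P(1).\tag{8.14}$$

**Step 5: the reverse inequality.** In view of (8.14), it remains to show that $E\Gamma_n\le\Gamma+o(1)$. Use the Haar prior. Take $\hat\Omega$ from Step 1 and one more noise vector $Z$.

Let $S$, $\lambda_i$ and $v_i$ now refer to all $N_2=N_1+M+1$ vectors. Let $\bar\Omega=E(\Omega\mid S)$, which by sufficiency is also the posterior mean given all the vectors. Then
$$\begin{aligned}E\operatorname{tr}(2\hat\Omega-\hat\Omega\Sigma\hat\Omega)&=E\{2(\hat\Omega Z)'\Omega Z-|\hat\Omega Z|^2\}\\&=E\{2(\hat\Omega Z)'\bar\Omega Z-|\hat\Omega Z|^2\}\le E|\bar\Omega Z|^2=E\operatorname{tr}(\bar\Omega^2S).\end{aligned}\tag{8.15}$$
The last equality uses exchangeability.

The matrix $-N_2\bar\Omega/2$ is the gradient of
$$S\mapsto\log\int\exp\{-N_2\operatorname{tr}(SO\Lambda_n^{-1}O')/2\}\,dO.$$
This function is convex and invariant under orthogonal conjugation. Invariance implies that $\bar\Omega=\chi(S)$ for a function $\chi$ with values in $[K^{-1},K]$, which may depend on $S$. Apply monotonicity of the gradient to $S$ and the matrix obtained by exchanging two of its eigenvalues. This shows that $\chi$ is nonincreasing on the spectrum. Extend it monotonically to $[0,\infty)$, with values in the same interval.

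Put $T_n=n^{-1}\operatorname{tr}(\bar\Omega^2S)$. It has two expressions:
$$T_n=\frac1n\sum_i\lambda_i\chi(\lambda_i)^2=E\Big\{\frac1n\sum_i\lambda_i\chi(\lambda_i)\,v_i'\Omega v_i\ \Big|\ S\Big\}.$$
Since $E\operatorname{tr}S^2/n$ is bounded, the measures with masses $\lambda_i/n$ and $\lambda_iv_i'\Omega v_i/n$ at $\lambda_i$ converge weakly to $x\,dF$ and $x\delta_2\,dF$. These limits have no atoms, so the distribution functions converge uniformly. They also converge uniformly in mean, because the total masses are bounded in $L^2$.

As $\chi$ and $\chi^2$ are bounded and monotone, integration by parts gives, with errors tending to zero in $L^1$,
$$T_n=\int x\chi^2\,dF+o(1),\qquad T_n=\int x\chi\delta_2\,dF+o(1).$$
Subtract the first from twice the second and use (8.13):
$$ET_n=E\int x(2\chi\delta_2-\chi^2)\,dF+o(1)\le\Gamma+o(1).$$
The last equality in (8.11) also holds in mean, since all its terms are bounded. With (8.15), this proves $E\Gamma_n\le\Gamma+o(1)$. ∎

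### 8.4. Proof of Theorem 6.1

**Part (a).** Let $S$ be the sample covariance of $N-2M$ vectors. For each $j$, list a minimizer of $w'Sw$ among vectors with $w(j)=1$ and at most $s$ nonzero entries. Apply the usual singular value bounds for Gaussian matrices, with a union bound over at most $n^s$ supports. This gives $w'Sw/w'\Sigma w=1+o_P(1)$ uniformly over $s$-sparse $w$. The vector $\Omega e_j/\Omega(j,j)$ is feasible, so $\gamma_j=\Omega(j,j)-o_P(1)$ uniformly in $j$.

Let $\delta=(\beta-\beta')/3$ and $D^*=\sum_jn^{h(r\Omega(j,j))}$. There are two cases.

- If $D^*<n^{-\delta}$, then (2.1) and Theorem 3.1 show that every test has risk at least $1-o(1)$. This includes tests that depend on $\Sigma$, because Theorem 3.1 is uniform in $\varphi$. The risk of learned iHC is at most $1+o(1)$, since its type I error vanishes.
- Otherwise, (2.3) gives $D_n(\beta',r)\ge n^\delta$ with probability $1-o(1)$, and Theorem 4.1 applies.

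**Part (b): the prior.** Put $a=1/20$. Let $G$ be symmetric with zero diagonal. Its entries above the diagonal are independent, equal to $\pm a/\sqrt s$ with probability $s/(4n)$ each, and zero otherwise. Let $\mathcal E$ be the event that $\|G\|\le1/4$ and every row has between $s/4$ and $s-1$ nonzero entries.

We use [2, Corollary 3.12]. For a symmetric matrix with independent symmetric entries bounded by $b$, and row variance sums at most $v$, it gives
$$P\{\|G\|>3\sqrt v+y\}\le ne^{-y^2/(Cb^2)}.$$
With Chernoff's bound for the row counts, this shows $P(\mathcal E)\to1$. The prior is the law of $\Sigma=(I+G)^{-1}$ given $\mathcal E$. Since $\Omega(j,j)=1$ for all $j$, Theorems 3.1 and 4.1 give the boundary $\rho^*(\beta)$ for known $\Sigma$.

Fix $j$. Let $g$ be the $j$th column of $G$ without its diagonal entry. Let $B$ be the inverse of the matrix obtained from $I+G$ by deleting row and column $j$. If $w(j)=1$ and the other entries of $w$ form the vector $x$, block inversion gives
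$$w'\Sigma w=x'Bx+\Sigma(j,j)(1-g'Bx)^2,\qquad1/\Sigma(j,j)=1-g'Bg\le1-a^2/5.$$
On $\mathcal E$ we have $x'Bx\ge\frac34|Bx|^2$. Minimizing over the value of $g'Bx$ shows that
$$|g'Bx|\le\varepsilon|Bx|\quad\Longrightarrow\quad\gamma_j(w)\le1/\Sigma(j,j)+4\varepsilon^2/3.\tag{8.16}$$

**Part (b): no learner finds $g$.** Fix $\varepsilon\in(0,1)$ and a unit vector $y$, and consider the unconditioned law of $g$. The $\lceil\varepsilon^2s/4\rceil$ entries of $y$ that are largest in absolute value contribute at most $\varepsilon/2$ to $|g'y|$. The remaining summands are bounded by $2a/(\varepsilon s)$, and their variances sum to at most $a^2/(2n)$. Bennett's inequality gives
$$P\{|g'y|>\varepsilon\}\le2(s/n)^{5\varepsilon^2s}\le2e^{-5c\varepsilon^2s\log n}.\tag{8.17}$$

Let $G^\circ$ be $G$ with row and column $j$ set to zero. Consider a reference experiment in which $G$ is unconditioned and the $N+2M$ training vectors have precision matrix $I+G^\circ$. (Use $I$ instead when $\|G^\circ\|>1/4$.) In this experiment $(\mathcal L,B)$ is independent of $g$. Hence the condition in (8.16) fails for some rescaled member of $\mathcal L$ with probability at most $\exp(\log^2n)$ times the bound (8.17).

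On $\mathcal E$, the matrix $E_0=(I+G^\circ)^{-1/2}(G-G^\circ)(I+G^\circ)^{-1/2}$ has rank at most two and norm at most $4a/3$. The likelihood ratio of one training vector, relative to the reference experiment, therefore has second moment
$$\det(I+E_0)/\sqrt{\det(I+2E_0)}\le2.$$
By Cauchy–Schwarz, the failure probability under the prior is at most
$$P(\mathcal E)^{-1}\big\{2^{N+2M+1}\exp(\log^2n-5c\varepsilon^2s\log n)\big\}^{1/2}=o(1/n).$$
A union bound over $j$ gives $\gamma_j\le1/\Sigma(j,j)+o_P(1)\le1-a^2/5+o_P(1)$, uniformly in $j$. Corollary 4.1(b) completes the proof, with $c_0=a^2/5$. ∎

## Appendix

The facts used here about Hermite expansions and hypercontractivity can be found in [13].

### A.1. Statement and proof of Lemma A.1

This inequality is known; compare [10].

**Lemma A.1.** *Let $G_1,\dots,G_n$ be jointly Gaussian standard vectors in $\mathbb R^d$, with $EG_jG_k'=\Xi(j,k)I_d$. For square integrable $f_j$,*
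$$\operatorname{Var}\sum_jf_j(G_j)\le\|\Xi\|\sum_j\operatorname{Var}f_j(G_j).$$

*Proof.* Let $c_\omega(j)$ be the coefficient of $f_j$ on the normalized Hermite polynomial with multi-index $\omega$. The left side equals $\sum_{\omega\ne0}c_\omega'\Xi^{\circ|\omega|}c_\omega$, where $\circ$ denotes entrywise powers. Entrywise multiplication by a correlation matrix preserves the semidefinite order and fixes $I$. So $\Xi^{\circ k}\le\|\Xi\|I$ for all $k\ge1$. ∎

### A.2. Statement and proof of Lemma A.2

**Lemma A.2.** *If $|f|\le1$, $\Sigma\in\Theta_n$, $Z\sim\mathrm N(0,\Sigma)$ and $y\in\mathbb R$, then*
$$\sum_j\{Ef(Z+ye_j)-Ef(Z)\}^2\le e^{Ky^2}-1.$$

*Proof.* The $j$th difference is $E\{f(Z)(\ell_j-1)\}$, where $\ell_j=\exp\{y(\Omega Z)(j)-y^2\Omega(j,j)/2\}$. The Gram matrix of the variables $\ell_j-1$ is $\sum_{k\ge1}y^{2k}\Omega^{\circ k}/k!$. Since $\|\Omega^{\circ k}\|\le K^k$, its norm is at most $e^{Ky^2}-1$. The sum of the squared inner products is at most this norm times $Ef(Z)^2$. ∎

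### A.3. Statement and proof of Lemma A.3

**Lemma A.3.** *Let $f:\mathbb R^n\to[0,1]$ be smooth with bounded gradient. Put $P=Ef(Z)\in(0,1)$, $b=E\nabla f(Z)$, $p=\min(P,1-P)$ and $\ell=\log(1/p)$.*

*(a) We have $|b|_\Sigma\le\mathcal I(P)$.*

*(b) Let $Y,Y^*$ be jointly Gaussian copies of $Z$ with cross-covariance $\varrho\Sigma$, where $|\varrho|\le1/(4\ell)$. Then, for an absolute constant $C$,*
$$\big|E\{\nabla f(Y)-b\}'\Sigma\{\nabla f(Y^*)-b\}\big|\le C|\varrho|\,\ell\,\mathcal I(P)^2.$$

*Proof.* (a) Assume $b\neq0$. Gaussian integration by parts gives $|b|_\Sigma=E\{f(Z)G\}$, where $G=b'Z/|b|_\Sigma$ is standard normal. Among $[0,1]$-valued functions with mean $P$, this expectation is largest for $1\{G\ge-\Phi^{-1}(P)\}$. For that function it equals $\mathcal I(P)$.

(b) Let $f_k$ be the component of $f$ of Hermite degree $k$ under $\mathrm N(0,\Sigma)$. The expectation equals $\sum_{k\ge2}k\varrho^{k-1}\|f_k\|_2^2$. Put $\varrho_0=1/(2\ell)<1$. Hypercontractivity, applied to whichever of $f$ and $1-f$ has mean $p$, gives
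$$\sum_{k\ge1}\varrho_0^k\|f_k\|_2^2\le p^{2/(1+\varrho_0)}\le ep^2.$$
For $k\ge2$ and $0\le x\le1/2$ we have $kx^{k-1}\le2x$. Taking $x=|\varrho|/\varrho_0$ bounds the absolute value of the expectation by
$$2|\varrho|\varrho_0^{-2}ep^2=8e|\varrho|\ell^2p^2.$$
Finally, $\mathcal I(P)^2\ge cp^2\ell$ by the standard Gaussian tail estimates. ∎
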